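\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mb}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dbl}{d_{BL}}

\title[Particle approximation of Vlasov--Poisson without cut-off]{Particle approximation of the three-dimensional Vlasov--Poisson equation without cut-off: removal of close encounters and propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ point particles in $\R^3$ interacting through the exact Coulomb or Newton force, without cut-off or noise, on an arbitrary bounded time interval. For independent initial data, we prove propagation of chaos towards the Vlasov--Poisson equation when an explicit rule removes the particles that are about to have a very close encounter or that lie in an overcrowded region. Only $N^{2/3+o(1)}$ particles are removed. We then show that each removal can be carried out by one additional fast particle. Consequently, for both signs of the force, every smooth and well localized solution of the Vlasov--Poisson equation is a weak limit of collision-free solutions of the exact $N$-body problem. The additional particles carry a large energy, and the limit for independent data with no modification at all remains open.
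\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the passage from Newton's equations to the Vlasov--Poisson equation in three dimensions. For a finite set $J$ of particles of mass $1/N$, Newton's equations read
\begin{equation}\label{newton}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{j\in J\setminus\{i\}}K(X_i-X_j),\quad i\in J,\qquad K(x)=\gamma\frac{x}{|x|^3}.
\end{equation}
Here $\gamma=1$ for a plasma and $\gamma=-1$ for a stellar system. The usual $N$-body problem corresponds to $J=[N]:=\{1,\dots,N\}$. As $N\to\infty$, its empirical measure is expected to approach the solution of
\begin{equation}\label{vp}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad \rho=\int_{\R^3}f\,dv,\qquad f|_{t=0}=f_0 .
\end{equation}
We compare the particles $Z_i=(X_i,V_i)$ with the characteristics $\bar Z_i=(Y_i,W_i)$ given by
\begin{equation}\label{char}
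\dot Y_i=W_i,\qquad \dot W_i=E(t,Y_i),\qquad \bar Z_i(0)=Z_i(0).
\end{equation}
If the $Z_i(0)$ are independent with law $f_0$, then the $\bar Z_i(t)$ are independent with law $f_t$.

The derivation of \eqref{vp} from \eqref{newton} is a long-standing problem. In its strongest form, it asks for convergence from independent initial data. In its basic form, the \emph{particle approximation problem}, it asks whether a given solution of \eqref{vp} is the limit of some sequence of solutions of \eqref{newton}. To our knowledge, even the second question has been open for general smooth solutions.

Lipschitz forces were treated in \cite{BH,Dob}, bounded forces in \cite{JW}, and forces of size $|x|^{-\alpha}$ with $\alpha<1$ in \cite{HJ1,HJ2}. The duality method of \cite{BDJ} covers locally square integrable forces, and its refinement \cite{DJ} reaches the Coulomb force in dimension two. In dimension three, all sub-Coulomb singularities are handled in \cite{NN} in the presence of a vanishing noise, and the repulsive Coulomb force is handled in \cite{FW} with a fixed noise and for short times. For the deterministic Coulomb dynamics in dimension three, convergence is known for monokinetic data \cite[Appendix]{Ser}, or after softening the force below a distance $N^{-\beta}$. The range $\beta<1/3$ is due to \cite{LP}, following \cite{BP}, and the range $\beta<5/12$ to \cite{FP}. We refer to \cite{DJ,NN} for recent accounts of the problem.

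We solve the particle approximation problem in the weak topology, for both signs and on every bounded time interval. There are two steps. We first keep the force exact but remove certain particles, by a rule that looks only at the current configuration. For independent initial data we show that only $N^{2/3+o(1)}$ particles are ever removed, and that the others stay at mean distance $N^{-1/3+o(1)}$ from their characteristics. For comparison, a cut-off at distance $N^{-5/12}$ is expected to alter about $N^{7/6}$ encounters, hence many for each particle. We then show that every removal can be produced within \eqref{newton}, by one more particle of the same mass coming from far away. Thus a typical independent sample can be completed, by a vanishing fraction of additional particles, into initial data whose exact evolution follows \eqref{vp}.

Let us say at once what is not proved. The additional particles depend on the sample and are very fast, so the total energy does not converge. We do not prove that they can be dispensed with, and the problem in its strongest form remains open.

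Our starting point is the work of Choi and Salem \cite{CS} on alignment models with discontinuous forces, and the \emph{rope argument} that they take from \cite{Hau,CCHS}. They couple the particles with independent copies in an $L^1$ distance, and charge the lack of regularity of the force to a thin set. The mass of that set is small, uniformly in its location, because the limit density is bounded. For the Coulomb force, the thin set is the tube of states leading to a close encounter with a given particle. The new difficulty is that this tube is far thinner than the distance between a particle and its copy, so the copies cannot tell us who enters it.

We transfer the bound on the density to the interacting particles instead. By Liouville's theorem, their joint density is $e^{L}f_t^{\otimes N}$, where $L$ is controlled by the sum of the coupling errors. Used separately at each time step, this would allow about $L$ close encounters per step, which is far too many. However, a removed particle has no future. Its variables can be integrated out once and for all, and the masses of the tubes then multiply over all the time steps. As a result, the \emph{total} number of removals is at most $L+N^{2/3+o(1)}$, and this closes the $L^1$ estimate.

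Several other ingredients come from earlier work. The comparison with $f_t^{\otimes N}$ under a bound on $\nabla\log f$ is in the spirit of \cite{JW}. Averaging the force over short time steps goes back to \cite{HJ1}, and the weight $\sqrt{\log N}$ in Gronwall's argument to \cite{LP}. Discarding thin collision cylinders by means of Liouville's theorem is classical for hard spheres \cite{Ale,Lan}. The second step is a rigorous use of the impulse approximation of stellar dynamics \cite{BT}.

\medskip
{\bf Notations.-} We write $z=(x,v)\in\R^6$ and $z_S=(z_i)_{i\in S}$. The symbol $|\cdot|$ denotes the Euclidean norm, the Lebesgue measure or the cardinality. We identify a density with the measure it defines. The time $T>0$ is fixed and arbitrary. Unless stated otherwise, $C$ denotes a constant depending only on $f_0$ and $T$, and $N$ is large in terms of $f_0$ and $T$.

\medskip
{\bf Organization of the paper.-} Section \ref{sec2} contains the assumptions, the removal rule and the main results. In Section \ref{sec3} we construct the dynamics with removals. In Section \ref{sec4} we count the removals and prove propagation of chaos. In Section \ref{sec5} we return to the exact equations. Two estimates on independent variables are proved in Appendix \ref{app}.

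\section{Preliminaries and main results}\label{sec2}

\subsection{Distances and the rope inequality}
For finite measures on $\R^6$ we use the bounded Lipschitz distance
\[
\dbl(\mu,\nu)=\sup\Big\{\int\varphi\,d(\mu-\nu)\ :\ \|\varphi\|_{L^\infty}\le1,\ \mathrm{Lip}(\varphi)\le1\Big\}.
\]
On probability measures it is at most the Wasserstein distance $\mathcal W_1$. We need the following case of \cite[Theorem 1]{FG}.

\begin{proposition}\label{fg}
If $\nu^N$ is the empirical measure of $N$ independent variables whose law $f_0$ on $\R^6$ has a finite second moment, then $\E[\mathcal W_1(\nu^N,f_0)]\le CN^{-1/6}$.
\end{proposition}

The truncated kernel $K_r(x):=\gamma x/\max(|x|,r)^3$, $r>0$, appears only in the estimates. It satisfies
\begin{equation}\label{trunc}
|K_r(x)|\le 4(|x|+r)^{-2},\qquad |K(x)-K_r(x)|\le|x|^{-2}\mb_{|x|\le r}.
\end{equation}
The next inequality is standard, and takes the place of the rope inequality of \cite{CS}.

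\begin{lemma}\label{rope}
There is an absolute constant $C$ such that, for all $x,y\in\R^3$,
\[
|K_r(x)-K_r(y)|\le C|x-y|\big((|x|+r)^{-3}+(|y|+r)^{-3}\big).
\]
\end{lemma}
\begin{proof}
Assume $|x|\le|y|$. If $|x-y|\le(|x|+r)/2$, integrate the bound $|\nabla K_r|\le C(|\cdot|+r)^{-3}$ along the segment from $x$ to $y$. Otherwise \eqref{trunc} bounds the left-hand side by $8(|x|+r)^{-2}\le16|x-y|(|x|+r)^{-3}$.
\end{proof}

\subsection{Initial data}
We consider probability densities $f_0\in C^1(\R^6)$ satisfying, for some $C_0>0$,
\begin{itemize}
\item[{\bf (H1)}] $f_0(z)+|\nabla f_0(z)|\le C_0e^{-|z|^2/C_0}$;
\item[{\bf (H2)}] $f_0>0$ and $|\nabla\log f_0(z)|\le C_0(1+|z|)$.
\end{itemize}

{\bf (Example 1)} Finite mixtures of Gaussians, such as two-stream data, satisfy {\bf (H1)}-{\bf (H2)}.

{\bf (Example 2)} Compactly supported $C^1$ densities satisfy {\bf (H1)}. They are covered by Corollary \ref{cor}.

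\medskip
We recall the global existence theory \cite{Pfa,LiPe,Hor}.

\begin{proposition}\label{exist}
Let $\gamma=\pm1$ and assume {\bf (H1)}. Then \eqref{vp} has a unique global classical solution. The functions $E$ and $\nabla_xE$ are bounded and continuous on $[0,T]\times\R^3$, and $\sup_{t\le T}\|\rho_t\|_{L^\infty}$ is bounded in terms of $C_0$ and $T$ only.
\end{proposition}

In particular, the flow of \eqref{char} is bi-Lipschitz and $f$ is constant along it. Under {\bf (H1)}-{\bf (H2)} we therefore have, for $t\in[0,T]$,
\begin{equation}\label{fbounds}
f_t(z)\le Ce^{-|z|^2/C},\qquad |\log f_t(z)-\log f_t(z')|\le C(1+|z|+|z'|)|z-z'|.
\end{equation}

\subsection{The removal rule}
Set
\[
\La=\log N,\qquad \ell=(\La/N)^{1/3},\qquad k_*=\lceil T\La/\ell\rceil,\qquad \tau=T/k_*,\qquad t_k=k\tau,
\]
so that $\ell/(2\La)\le\tau\le\ell/\La$. Set also $\omega=e^3(1+\sup_{t\le T}\|\rho_t\|_{L^\infty})$. Let $\mathcal Q$ be the collection of the half-open cubes of the grids $2^j\ell\,\mathbb Z^3$, for the integers $j\ge0$ with $2^j\ell\le1$. Two such cubes are either nested or disjoint.

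\begin{definition}
A cube $Q\in\mathcal Q$ is \emph{crowded} for a family of particles if it contains more than $\omega N|Q|$ of their positions. For $z,z'\in\R^6$, let
\[
d_s=|x-x'+s(v-v')|,\qquad b(z,z')=\min_{0\le s\le\tau}d_s,\qquad \psi(z,z')=\frac1{N\tau}\int_0^\tau\frac{\mb_{d_s\le2\ell}}{d_s^2}\,ds .
\]
The pair $(z,z')$ is \emph{dangerous} if $b(z,z')\le\ell^2$ or $\psi(z,z')\ge1/\La$.
\end{definition}

Thus $b$ is the closest approach and $\psi$ the mean short-range force that free flight predicts for the next step.

The \emph{dynamics with removals} starts from $S_{-1}=[N]$. At each time $t_k$, $0\le k<k_*$, we act on the particles of $S_{k-1}$ as follows.
\begin{itemize}
\item[{\bf (R1)}] Remove all particles lying in a crowded cube.
\item[{\bf (R2)}] Go through the remaining ones in increasing order of labels, and remove a particle if it forms a dangerous pair with one that has already been kept.
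\end{itemize}
Let $S_k$ be the set of particles kept. On $[t_k,t_{k+1}]$ they move according to \eqref{newton} with $J=S_k$. We write $n_k=N-|S_k|$, and $n=n_{k_*-1}$ for the total number of removals. We let $\sigma_i$ be the time at which particle $i$ is removed, with $\sigma_i=T$ if it never is. We use this rule on the set of initial data
\[
\Omega_0=\Big\{\max_{i\le N}|Z_i(0)|\le2\sqrt{C_0\La}\Big\}.
\]
Outside $\Omega_0$, all particles are removed at time $0$. For independent data with law $f_0$, {\bf (H1)} gives $\mathbb P(\Omega_0^c)\le C/N$.

\subsection{Main results}
In the three theorems below, $\gamma=\pm1$ and $f_0$ satisfies {\bf (H1)}-{\bf (H2)}. The first one is deterministic.

\begin{theorem}\label{thm1}
For initial data in $\Omega_0$, the dynamics with removals is well defined on $[0,T]$. For $0\le k<k_*$, $t\in[t_k,t_{k+1}]$ and distinct $i,j\in S_k$,
\[
|X_i(t)-X_j(t)|\ge\ell^2/2,\qquad |Z_i(t)|\le C\sqrt\La .
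\]
\end{theorem}

The second one is propagation of chaos for this dynamics.

\begin{theorem}\label{thm2}
Let $Z_1(0),\dots,Z_N(0)$ be independent with law $f_0$. With probability at least $1-C/N$,
\begin{equation}\label{main}
n+\sum_{i=1}^N\sup_{t\le\sigma_i}|Z_i(t)-\bar Z_i(t)|\le N^{2/3}e^{C\sqrt{\log N}} .
\end{equation}
Moreover, $\mu^N_t:=\frac1N\sum_{i}\delta_{Z_i(t)}$, where the sum runs over the particles present at time $t$, satisfies
\[
\E\Big[\sup_{t\le T}\dbl(\mu^N_t,f_t)\Big]\le CN^{-1/6}.
\]
\end{theorem}

The third one concerns the exact equations, with no removal.

\begin{theorem}\label{thm3}
Let $Z_1(0),\dots,Z_N(0)$ be independent with law $f_0$. With probability at least $1-C/N$, there are an integer $m\le N^{2/3}e^{C\sqrt{\log N}}$ and initial data $Z_{N+1}(0),\dots,Z_{N+m}(0)$ with the following properties.
\begin{itemize}
\item[(i)] The system \eqref{newton} with $J=[N+m]$ has a collision-free solution on $[0,T]$ with initial data $(Z_i(0))_{i\le N+m}$.
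\item[(ii)] There is a set $S\subset[N]$ with $|S|=N-m$ such that this solution satisfies
\[
\frac1N\sum_{i\in S}\sup_{t\le T}|Z_i(t)-\bar Z_i(t)|\le N^{-1/3}e^{C\sqrt{\log N}}.
\]
\end{itemize}
The additional particles can be taken to start outside any given ball.
\end{theorem}

This answers the particle approximation problem.

\begin{corollary}\label{cor}
Let $\gamma=\pm1$ and $T>0$, and let $f$ be the solution of \eqref{vp} with data satisfying {\bf (H1)}. There are collision-free solutions of the $N$-body problem \eqref{newton}, $J=[N]$, on $[0,T]$ such that
\[
\sup_{t\le T}\dbl\Big(\frac1N\sum_{i=1}^N\delta_{Z_i(t)},f_t\Big)\longrightarrow0\qquad\mbox{as }N\to\infty .
\]
If {\bf (H2)} also holds, the left-hand side is at most $CN^{-1/6}$.
\end{corollary}

\begin{remark}
The order $N^{-1/6}$ is the best possible for the approximation of a density on $\R^6$ by $N$ points. After a uniformly random relabelling, the solutions of Corollary \ref{cor} are $f_t$-chaotic for every $t\in[0,T]$, by \cite[Proposition I.2.2]{Szn}.
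\end{remark}

\begin{remark}
The additional particles do not act as a hidden external field. In the proof of Theorem \ref{thm3}, the particles of $S$ follow the trajectories of Theorem \ref{thm2} up to an error that is as small as we please.
\end{remark}

\section{Particle system with removals: Proof of Theorem \ref{thm1}}\label{sec3}

We begin with a consequence of the absence of crowded cubes.

\begin{lemma}\label{spread}
Let $(x_j)$ be a family of at most $N$ points with no crowded cube, and let $|x_j'-x_j|\le2\ell$ for all $j$. Then every ball of radius $h\ge\ell$ contains at most $CNh^3$ of the points $x_j'$, and for all $x\in\R^3$,
\[
\frac1N\sum_j\frac1{(|x-x_j'|+\ell)^2}\le C,\qquad \frac1N\sum_j\frac1{(|x-x_j'|+\ell)^3}\le C\La .
\]
\end{lemma}
\begin{proof}
The first claim is trivial for $h\ge1$. For $\ell\le h\le1$, a ball of radius $h+2\ell\le3h$ is covered by a bounded number of cubes of $\mathcal Q$ with side in $(h/2,h]$. To bound the sums, decompose the unit ball centered at $x$ into the ball of radius $\ell$ and $O(\La)$ dyadic shells. The points outside the unit ball contribute at most $1$.
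\end{proof}

For $S\subset[N]$, let $\mathcal A_S$ be the set of configurations $z_S$ with no crowded cube, no dangerous pair, and $|v_i|\le\La$ for all $i\in S$.

\begin{lemma}\label{step}
Let $z_S\in\mathcal A_S$. Then
\begin{equation}\label{rowpsi}
\sum_{j\in S\setminus\{i\}}\psi(z_i,z_j)\le C\qquad\mbox{for all }i\in S.
\end{equation}
The solution of \eqref{newton} with $J=S$ and data $z_S$ exists on $[0,\tau]$. For distinct $i,j\in S$ and $s\in[0,\tau]$, it satisfies $|X_i(s)-x_i|\le2\ell$, $|X_i(s)-X_j(s)|\ge\ell^2/2$, and
\begin{equation}\label{short}
\frac1N\int_0^\tau\frac{\mb_{|X_i-X_j|\le\ell}}{|X_i-X_j|^2}\,ds\le4\tau\,\psi(z_i,z_j),\qquad \int_0^\tau|\dot V_i|\,ds\le C\tau .
\end{equation}
\end{lemma}
\begin{proof}
If $\psi(z_i,z_j)\ne0$, then $|x_i-x_j|\le2\ell+2\La\tau\le4\ell$. By Lemma \ref{spread} there are at most $CN\ell^3=C\La$ such indices $j$. Each contributes at most $1/\La$, which gives \eqref{rowpsi}.

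Consider an interval $[0,s_0]\subset[0,\tau]$ on which the solution exists and
\begin{equation}\label{boot}
|X_i(s)-x_i-sv_i|\le\ell^2/4\qquad\mbox{for all }i\in S.
\end{equation}
On this interval, $|X_i(s)-x_i|\le\La\tau+\ell^2/4\le2\ell$. Since $d_s(z_i,z_j)>\ell^2$, we also have
\[
|X_i(s)-X_j(s)|\ge d_s(z_i,z_j)/2>\ell^2/2 .
\]
This gives the first bound in \eqref{short}, with the integral taken over $[0,s_0]$. By Lemma \ref{spread}, the force exerted on particle $i$ by the particles at distance larger than $\ell$ is at most $C$. Together with \eqref{rowpsi}, this gives $\int_0^{s_0}|\dot V_i|\,ds\le C\tau$.

The left-hand side of \eqref{boot} is therefore at most $C\tau^2\le C\ell^2/\La^2<\ell^2/4$. By continuity, we can take $s_0=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
No cube is crowded after {\bf (R1)}, and no pair is dangerous after {\bf (R2)}. Hence $Z_{S_k}(t_k)\in\mathcal A_{S_k}$ provided that the speeds at time $t_k$ are at most $\La$. By induction on $k$ and \eqref{short}, these speeds are at most $2\sqrt{C_0\La}+Ct_k\le\La$. Lemma \ref{step} thus applies at every step, and the stated bounds follow.
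\end{proof}

\section{Propagation of chaos: Proof of Theorem \ref{thm2}}\label{sec4}

We first measure the thin sets on which the rule acts. It is essential that the bounds do not depend on the position of the partner.

\begin{lemma}\label{tube}
Let $t\in[0,T]$, let $z\in\R^6$ with $|v|\le\La$, and let $\mathcal D(z)$ be the set of $z'$ such that $(z,z')$ is dangerous. Then
\[
f_t(\mathcal D(z))\le p:=C\La^3N^{-5/3}.
\]
Moreover, $\int\psi(z,z')f_t(z')\,dz'\le C\ell/N$ for every $z\in\R^6$.
\end{lemma}
\begin{proof}
Fix $v'\neq v$ and put $w=v-v'$. The set $\{x':b(z,z')\le h\}$ is the $h$-neighborhood of a segment of length $\tau|w|$, so its volume is at most $C(h^2\tau|w|+h^3)$. If $d_s$ attains its minimum over $[0,\tau]$ at $s_*$, then $d_s^2\ge b^2+|w|^2(s-s_*)^2$ on $[0,\tau]$. Hence
\[
\psi\le\min\Big(\frac1{Nb^2},\frac{\pi}{N\tau b|w|}\Big).
\]
Thus $\psi\ge1/\La$ implies $b\le\min\big((\La/N)^{1/2},\pi\La/(N\tau|w|)\big)$. The set of dangerous positions $x'$ therefore has volume at most
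\[
C\Big(\ell^4\tau|w|+\ell^6+\frac{\La^2}{N^2\tau|w|}+\frac{\La^{5/2}}{N^{5/2}\tau^2|w|^2}\Big).
\]
We integrate in $v'$, using $f_t\le Ce^{-|v'|^2/C}$, $|v|\le\La$, and the local integrability of $|w|^{-2}$. Since $\ell/(2\La)\le\tau\le\ell/\La$, the result is at most $C(\ell^5+\La^{8/3}N^{-5/3}+\La^{4}N^{-11/6})$, which proves the first claim.

For the second one, fix $s$ and $v'$ and use $\int_{|x|\le2\ell}|x|^{-2}dx=8\pi\ell$.
\end{proof}

The next two lemmas concern independent variables only. They are proved in Appendix \ref{app}.

\begin{lemma}\label{crowd}
For $t\in[0,T]$ and $Q\in\mathcal Q$, let
\[
\theta_Q=\sum_{j>\omega N|Q|}\binom Nj\big(e\rho_t(Q)\big)^j .
\]
Then $\sum_{Q\in\mathcal Q}\theta_Q\le N^{-10}$.
\end{lemma}

\begin{lemma}\label{lln}
With probability at least $1-C/N$, no cube is crowded for the family $(Y_i(t_k))_{i\le N}$ for any $k<k_*$, and
\[
\int_0^T\sum_{i=1}^N\Big|\frac1N\sum_{j=1}^NK_\ell(Y_i-Y_j)-E(t,Y_i)\Big|\,dt\le CN\ell .
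\]
\end{lemma}

We now come to the main estimate. Define
\[
L_k=\sum_{i=1}^N\Big(\log f_0(Z_i(0))-\log f_{\sigma_i\wedge t_k}\big(Z_i(\sigma_i\wedge t_k)\big)\Big),\qquad H_k=\sum_{i,j\in S_k,\ i<j}\psi\big(Z_i(t_k),Z_j(t_k)\big).
\]

\begin{proposition}\label{count}
For $0\le k<k_*$,
\[
\E\big[\mb_{\Omega_0}\,e^{\,n_k+H_k-L_k}\big]\le\exp\big(CN^{2/3}\La^4\big).
\]
\end{proposition}
\begin{proof}
We construct numbers $a_k(S)\ge0$, $S\subset[N]$, such that for every Borel function $\Psi\ge0$ on $(\R^6)^S$,
\begin{align}
\E\big[\mb_{\Omega_0}\mb_{S_{k-1}=S}\,e^{\,n_{k-1}-L_k}\,\Psi(Z_S(t_k))\big]&\le a_{k-1}(S)\int\Psi\,f_{t_k}^{\otimes S},\label{before}\\
\E\big[\mb_{\Omega_0}\mb_{S_k=S}\,e^{\,n_k-L_k}\,\Psi(Z_S(t_k))\big]&\le a_k(S)\int\Psi\,f_{t_k}^{\otimes S}.\label{after}
\end{align}
Since $n_{-1}=L_0=0$, the bound \eqref{before} holds for $k=0$ with $a_{-1}([N])=1$ and $a_{-1}(S)=0$ for all other $S$.

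\medskip
$\diamond$ {\bf Step A (Removal).-} Assume \eqref{before}, and write $g=f_{t_k}$. Let $\kappa(z_S)\subset S$ be the set kept when {\bf (R1)}-{\bf (R2)} are applied to $z_S$. For $S'\subset S$, put
\[
c(S,S')=\sup\int e^{|S\setminus S'|}\,\mb_{\kappa(z_S)=S'}\;g^{\otimes(S\setminus S')}\,dz_{S\setminus S'},
\]
where the supremum is over the $z_{S'}$ with all speeds at most $\La$. On $\Omega_0$ the speeds do satisfy this bound. Applying \eqref{before} to the function
\[
e^{|S\setminus S'|}\,\mb_{\kappa(z_S)=S'}\,\mb_{\max_{j\in S'}|v_j|\le\La}\,\Psi(z_{S'})
\]
and summing over $S\supset S'$, we obtain \eqref{after} for $S'$ with
\[
a_k(S')=\sum_{S\supset S'}a_{k-1}(S)\,c(S,S').
\]

To estimate $c$, suppose that $\kappa(z_S)=S'$. Write $S\setminus S'=D_1\sqcup D_2$, where $D_1$ is removed by {\bf (R1)} and $D_2$ by {\bf (R2)}. Each $z_i$, $i\in D_2$, lies in $\bigcup_{j\in S'}\mathcal D(z_j)$. This set depends only on $z_{S'}$, and has $g$-measure at most $Np$ by Lemma \ref{tube}.

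The maximal crowded cubes are disjoint, and the particles they contain are exactly those of $D_1$. So $z_{D_1}$ belongs to the set $\mathcal C(D_1)$ of configurations whose positions are covered by disjoint cubes $Q\in\mathcal Q$, each containing more than $\omega N|Q|$ of them. Therefore
\[
c(S,S')\le\sum_{D_1\sqcup D_2=S\setminus S'}(eNp)^{|D_2|}\;e^{|D_1|}g^{\otimes D_1}\big(\mathcal C(D_1)\big).
\]
Summing over the family of cubes and over the set of labels lying in each cube, we find
\[
\sum_{D_1\subset[N]}e^{|D_1|}g^{\otimes D_1}\big(\mathcal C(D_1)\big)\le\prod_{Q\in\mathcal Q}(1+\theta_Q)\le2
\]
by Lemma \ref{crowd}. It follows that, for every $S$,
\[
\sum_{S'\subset S}c(S,S')\le2(1+eNp)^N\le\exp\big(C\La^3N^{1/3}\big).
\]
Hence $\sum_Sa_k(S)\le\exp(C\La^3N^{1/3})\sum_Sa_{k-1}(S)$.

\medskip
$\diamond$ {\bf Step B (Transport).-} Assume \eqref{after}. By Lemma \ref{step}, the time $\tau$ map $\mathcal T$ of \eqref{newton} with $J=S$ is defined on $\mathcal A_S$. It is injective and preserves the Lebesgue measure, because the vector field is smooth and divergence free away from collisions. On $\Omega_0\cap\{S_k=S\}$, the configuration $z=Z_S(t_k)$ belongs to $\mathcal A_S$, and
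\[
e^{-(L_{k+1}-L_k)}=\frac{f_{t_{k+1}}^{\otimes S}(\mathcal Tz)}{f_{t_k}^{\otimes S}(z)} .
\]
We apply \eqref{after} to $\mb_{\mathcal A_S}(z)\Psi(\mathcal Tz)$ times this ratio. Since
\[
\int_{\mathcal A_S}\Psi(\mathcal Tz)f_{t_{k+1}}^{\otimes S}(\mathcal Tz)\,dz\le\int\Psi\,f_{t_{k+1}}^{\otimes S},
\]
we obtain \eqref{before} with $k+1$ in place of $k$.

\medskip
$\diamond$ {\bf Step C (Conclusion).-} By induction, \eqref{after} holds for all $k<k_*$. Since $k_*\le CN^{1/3}\La^{2/3}$,
\[
\sum_Sa_k(S)\le\exp\big(CN^{2/3}\La^4\big).
\]
We choose $\Psi=\mb_{\mathcal A_S}\exp\big(\sum_{j\in S}h_j\big)$, where $h_j=\sum_{i\in S,\,i<j}\psi(z_i,z_j)$. By \eqref{rowpsi}, $h_j\le C$ on $\mathcal A_S$, so that $\Psi\le\prod_j(1+Ch_j)$. We integrate this product starting from the largest label. By Lemma \ref{tube}, each integration gives a factor at most $1+C\ell$. Thus $\int\Psi f_{t_k}^{\otimes S}\le e^{CN\ell}$, and summing \eqref{after} over $S$ completes the proof.
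\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $B=C_1N^{2/3}\La^4$, where $C_1$ exceeds the constant of Proposition \ref{count} by one. By Markov's inequality and a union bound over $k$, the following holds with probability at least $1-C/N$: the event $\Omega_0$ occurs, the conclusions of Lemma \ref{lln} hold, and
\begin{equation}\label{nL}
n_k+H_k\le L_k+B\qquad\mbox{for all }k<k_* .
\end{equation}
We work on this event. Set
\[
D(t)=\sum_{i=1}^N\int_0^{t\wedge\sigma_i}|\dot V_i-\dot W_i|\,ds,\qquad P(t)=\int_0^tD(s)\,ds .
\]
Then
\[
\sum_{i=1}^N\sup_{s\le t\wedge\sigma_i}|V_i-W_i|\le D(t),\qquad \sum_{i=1}^N\sup_{s\le t\wedge\sigma_i}|X_i-Y_i|\le P(t)\le TD(t).
\]
We have $f_0(Z_i(0))=f_s(\bar Z_i(s))$, and $|Z_i(s)|+|\bar Z_i(s)|\le C\sqrt\La$ for $s\le\sigma_i$. Hence \eqref{fbounds} gives $L_k\le C\sqrt\La\,D(t_k)$, and \eqref{nL} becomes
\begin{equation}\label{nD}
n_k+H_k\le C\sqrt\La\,D(t_k)+B .
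\end{equation}

Let $t\in(t_k,t_{k+1})$ and $i\in S_k$. With $X_{ij}=X_i-X_j$ and $Y_{ij}=Y_i-Y_j$, we write $\dot V_i-\dot W_i=I_1^i+I_2^i+I_3^i+I_4^i$, where
\begin{align*}
I_1^i&=\frac1N\sum_{j\in S_k\setminus\{i\}}(K-K_\ell)(X_{ij}),& I_2^i&=\frac1N\sum_{j\in S_k}\big(K_\ell(X_{ij})-K_\ell(Y_{ij})\big),\\
I_3^i&=-\frac1N\sum_{j\notin S_k}K_\ell(Y_{ij}),& I_4^i&=\frac1N\sum_{j=1}^NK_\ell(Y_{ij})-E(t,Y_i).
\end{align*}
Lemma \ref{spread} applies to $(X_j(t))_{j\in S_k}$ by Lemma \ref{step}. It also applies to $(Y_j(t))_{j\le N}$, because the characteristics move by at most $\La\tau\le\ell$ in one step.

\medskip
$\diamond$ Estimate of $I_1$: By \eqref{trunc} and \eqref{short},
\[
\int_{t_k}^{t_{k+1}}\sum_{i\in S_k}|I_1^i|\,dt\le8\tau H_k .
\]

$\diamond$ Estimate of $I_2$: By Lemma \ref{rope}, the symmetry in $i$ and $j$, and Lemma \ref{spread},
\[
\sum_{i\in S_k}|I_2^i|\le C\sum_{i\in S_k}|X_i-Y_i|\;\frac1N\sum_{j\in S_k}\Big(\frac1{(|X_{ij}|+\ell)^3}+\frac1{(|Y_{ij}|+\ell)^3}\Big)\le C\La P(t).
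\]

$\diamond$ Estimate of $I_3$: Summing over $i$ first and using Lemma \ref{spread}, we get $\sum_{i\in S_k}|I_3^i|\le Cn_k$.

\medskip
$\diamond$ Estimate of $I_4$: By Lemma \ref{lln}, its total contribution over $[0,T]$ is at most $CN\ell\le CB$.

\medskip
We add these bounds over the time steps and use \eqref{nD}. This yields
\[
D(t_{k+1})\le CB+C\tau\sum_{j=0}^k\big(\sqrt\La\,D(t_j)+\La P(t_{j+1})\big),\qquad P(t_{k+1})\le\tau\sum_{j=0}^kD(t_{j+1}).
\]
Thus $U_k=D(t_k)+\sqrt\La\,P(t_k)$ satisfies $U_0=0$ and
\[
U_{k+1}\le CB+C\tau\sqrt\La\sum_{j=1}^{k+1}U_j .
\]
Since $\tau\sqrt\La\to0$, the term $j=k+1$ can be absorbed in the left-hand side. The discrete Gronwall lemma gives $U_k\le CBe^{C\sqrt\La}$ for $k\le k_*$. Together with \eqref{nD}, this proves \eqref{main}.

Finally, let $\nu_t^N=\frac1N\sum_{i\le N}\delta_{\bar Z_i(t)}$. By \eqref{main}, $\sup_t\dbl(\mu_t^N,\nu_t^N)\le N^{-1/3}e^{C\sqrt\La}$ on our event, while this distance is always at most $2$. Since the flow of \eqref{char} is Lipschitz,
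\begin{equation}\label{lipflow}
\sup_{t\le T}\mathcal W_1(\nu^N_t,f_t)\le C\,\mathcal W_1(\nu^N_0,f_0).
\end{equation}
Proposition \ref{fg} concludes the proof.
\end{proof}

\section{Exact $N$-body dynamics: Proof of Theorem \ref{thm3}}\label{sec5}

Until the proof of Corollary \ref{cor}, $N$ is fixed, and constants may depend on $N$ and on the motion under consideration. The idea is that a sufficiently fast particle can give a prescribed impulse to one target while hardly disturbing the others.

\begin{definition}
A \emph{broken motion} on $[0,T]$ is specified by initial data for finitely many particles and by finitely many \emph{events}, which occur at distinct times in $(0,T)$. An event is either the removal of one particle or a \emph{kick}, that is, the addition of a given vector $q\neq0$ to the velocity of one particle. Between events, the particles that are present solve \eqref{newton}. We require that they never collide, including at the times of the events.
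\end{definition}

Along a broken motion the mutual distances are bounded below, so the forces are Lipschitz in a neighborhood of it. Hence it depends continuously on its data. Gronwall's lemma also gives the following stability property, forward or backward in time. Suppose that $(\widetilde X,\widetilde V)$ solves the same integral equations as $(X,V)$ from some time $t_*$, with the same data and events, except that a function $G_i(t)$ is added to the equation for the velocity of each particle $i$. If $\delta:=\sum_i\int|G_i|\,dt$ is small enough, then
\begin{equation}\label{stab}
\sup_{i,t}\big(|\widetilde X_i-X_i|+|\widetilde V_i-V_i-G_i|\big)\le C\delta .
\end{equation}
The constants are uniform over nearby motions.

\begin{lemma}\label{bullet}
Consider a broken motion whose first event occurs at time $t_*$ and concerns particle $j$, and whose later events are removals of other particles. Let $\e>0$.
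\begin{itemize}
\item[(i)] If the first event is a removal, it can be replaced by a kick.
\item[(ii)] If the first event is a kick, it can be suppressed at the price of adding one particle, which starts outside any given ball.
\end{itemize}
In both cases we obtain a broken motion in which the original particles have the same initial data, the later events are unchanged, and the position and velocity of each original particle $i\ne j$ change by at most $\e$, uniformly over the time during which it is present.
\end{lemma}
\begin{proof}
We write $s=t-t_*$, and denote by $(x_i,v_i)$ the states just before $t_*$. We begin with (ii). Let $q$ be the kick. Choose a unit vector $\eta\perp q$ such that the line $x_j+\R\eta$ contains no $x_i$ with $i\ne j$.

\medskip
$\diamond$ {\bf Step A (Data at the time of the kick).-} For large $\lambda$, set
\[
a=\frac{2\gamma}{N|q|^2\lambda},\qquad \beta=|aq|=\frac2{N|q|\lambda},\qquad \xi(s)=aq-\lambda s\eta .
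\]
Then $|\xi(s)|^2=\beta^2+\lambda^2s^2$, and a direct computation gives
\[
q^+:=\frac1N\int_0^\infty K(\xi)\,ds=\frac{q-\gamma|q|\eta}2,\qquad q^-:=\frac1N\int_{-\infty}^0K(\xi)\,ds=\frac{q+\gamma|q|\eta}2 .
\]
In particular $q^++q^-=q$. We give the label $0$ to the new particle and prescribe, at time $t_*$,
\[
\widetilde Z_j=(x_j,\;v_j+q^-),\qquad \widetilde Z_0=(x_j-aq,\;v_j+q^-+\lambda\eta),\qquad \widetilde Z_i=(x_i,v_i)\quad\mbox{for }i\ne0,j .
\]
From these data we solve \eqref{newton} in both directions of time, keeping the later events.

\medskip
$\diamond$ {\bf Step B (The limit $\lambda\to\infty$).-} Consider first $s\ge0$. Relative to the given broken motion, the original particles obey the perturbed equations above with
\[
G_j(s)=-q^++\frac1N\int_0^sK(\widetilde X_j-\widetilde X_0)\,du,\qquad G_i(s)=\frac1N\int_0^sK(\widetilde X_i-\widetilde X_0)\,du\quad\mbox{for }i\ne j .
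\]
Let $A$ exceed the largest speed in the given motion by $4|q|+1$. Consider an interval $[0,s_0]$ on which the solution exists and
\begin{equation}\label{boot2}
|\widetilde V_0-\lambda\eta|\le A,\qquad |\widetilde V_i|\le A\quad\mbox{for }i\ne0 .
\end{equation}
On it we have $|\widetilde X_j-\widetilde X_0-\xi|\le2As\le(2A/\lambda)|\xi|$. For large $\lambda$, this implies
\[
|\widetilde X_j-\widetilde X_0|\ge|\xi|/2,\qquad |K(\widetilde X_j-\widetilde X_0)-K(\xi)|\le C\lambda^{-1}|\xi|^{-2}.
\]
Since $\frac1N\int_s^\infty|\xi|^{-2}du\le\min\big(|q|,\lambda^{-2}s^{-1}\big)$, we obtain
\[
|G_j(s)|\le\min\big(|q|,\lambda^{-2}s^{-1}\big)+C/\lambda .
\]
For $i\ne j$, the choice of $\eta$ gives a constant $c>0$ such that, for large $\lambda$,
\[
|\widetilde X_i-\widetilde X_0|\ge|x_i-x_j-\lambda s\eta|-\beta-2As\ge c(1+\lambda s).
\]
Hence $|G_i(s)|\le C/\lambda$.

It follows that $\delta=O(1/\lambda)$, so \eqref{stab} applies. The original particles do not collide with one another, and their speeds exceed those of the given motion by at most $|q|+o(1)$. The impulse received by particle $0$ is the opposite of the total impulse it delivers, so
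\[
|\widetilde V_0-\lambda\eta|\le|v_j|+|q^-|+|q^+|+|q|+o(1).
\]
The inequalities \eqref{boot2} are thus strict. By continuity, the solution exists without collision up to time $T$, and the particles $i\ne j$ converge uniformly to the given ones.

For $s\le0$ the argument is the same, with
\[
G_j(s)=q^--\frac1N\int_s^0K(\widetilde X_j-\widetilde X_0)\,du .
\]
Since $t_*>0$, this function tends to zero at $t=0$. Thus the states at $t=0$ of all the original particles converge to their given initial data, while $|\widetilde X_0|\to\infty$ at that time.

\medskip
$\diamond$ {\bf Step C (Restoring the initial data).-} Let $\mathbf z$ be the initial datum of the original particles, and let $\mathcal B$ be a small closed ball centered at $\mathbf z$. For $\mathbf z'\in\mathcal B$, carry out Steps A and B for the broken motion issued from $\mathbf z'$, with the same $q$ and $\eta$. Let $F_\lambda(\mathbf z')$ be the resulting state of the original particles at $t=0$. If $\mathcal B$ is small, all the estimates are uniform on $\mathcal B$. Hence $F_\lambda$ is continuous and converges uniformly to the identity.

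For large $\lambda$, the map $\mathbf z'\mapsto\mathbf z+\mathbf z'-F_\lambda(\mathbf z')$ sends $\mathcal B$ into itself. Brouwer's theorem gives $\mathbf z_\lambda\in\mathcal B$ with $F_\lambda(\mathbf z_\lambda)=\mathbf z$, and necessarily $\mathbf z_\lambda\to\mathbf z$. This proves (ii).

\medskip
$\diamond$ {\bf Step D (Proof of (i)).-} Choose a unit vector $\eta$ such that $x_j+\R\eta$ contains no other $x_i$, and replace the removal by the kick $\lambda\eta$. Nothing changes before $t_*$. After $t_*$, particle $j$ plays the role of particle $0$ in Step B, now without a target. As long as its velocity is within $A$ of $\lambda\eta$ and the other speeds are at most $A$, its distance to every other particle is at least $c(1+\lambda s)$. All the impulses it delivers or receives are then $O(1/\lambda)$. We conclude from \eqref{stab} and continuity, as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
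We work on the event where \eqref{main} holds and the initial positions are distinct. Let $m=n$ and $S=S_{k_*-1}$, and fix $\e>0$.

By Theorem \ref{thm1}, the particles of $S_{k-1}$ have distinct positions at time $t_k$. We may therefore delay the removals by small, positive and distinct amounts. By continuous dependence, this gives a broken motion with $m$ removals, in which the particles of $S$ differ by at most $\e$ from those of the dynamics with removals.

We apply Lemma \ref{bullet}(i) and then Lemma \ref{bullet}(ii) to the first event. The result is a broken motion with one more particle and one removal fewer, and with unchanged initial data for the old particles. After $m$ repetitions there is no event left, so we have a collision-free solution of \eqref{newton} with $N+m$ particles. The particles of $S$ have moved by at most $(2m+1)\e$ in phase space. Taking $\e$ small and using \eqref{main} completes the proof.
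\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Constants are again independent of $N$. Assume first {\bf (H2)}. Given a large integer $M$, let $N=M-\lceil M^{3/4}\rceil$. By Proposition \ref{fg} and Markov's inequality, there is a sample in $\Omega_0$ for which Theorem \ref{thm3} applies and $\mathcal W_1(\nu_0^N,f_0)\le CN^{-1/6}$.

We have $N+m\le M$. We bring the number of particles up to $M$ by adding particles at rest, one at a time, so far away that the other trajectories change by less than $N^{-2}$ in total. This is possible by \eqref{stab}.

Let $\alpha=(N/M)^{1/3}$. Since $K$ is homogeneous of degree $-2$, the functions $\alpha Z_i$ solve Newton's equations with the factor $\alpha^3/N=1/M$. They form a solution of the $M$-body problem. We have $1-\alpha\le CM^{-1/4}$, $M-|S|\le CM^{3/4}$ and $|\bar Z_i|\le C\sqrt{\log M}$. By Theorem \ref{thm3}(ii), the empirical measure of this solution is within $CM^{-1/4}\sqrt{\log M}$ of $\nu_t^N$ in the distance $\dbl$. The bound $CM^{-1/6}$ now follows from \eqref{lipflow}.

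Assume now only {\bf (H1)}. Let $g$ be the probability density proportional to $e^{-|z|^2/C_0}$, and let $f^\e$ be the solution with data $f_0^\e=(1-\e)f_0+\e g$. These data satisfy {\bf (H1)} uniformly in $\e$, and {\bf (H2)} with a constant depending on $\e$. By Proposition \ref{exist}, the densities $\rho^\e$ are bounded uniformly in $\e$.

The convergence of $f^\e$ to $f$ is then a standard stability estimate, in the spirit of \cite{Loe}. Couple the characteristics of $f$ and $f^\e$ through an optimal coupling of the data, and let $\delta(t)$ be their expected distance, so that $\delta(0)\le C\e$. By \eqref{trunc} and Lemma \ref{rope}, the expected difference of the forces is at most $C\big(r+(1+|\log r|)\delta\big)$ for every $r\in(0,1]$. Choosing $r=\min(\delta,1)$ gives
\[
\delta(t)\le C\e+C\int_0^t\delta\,\big(1+\log_+(1/\delta)\big)\,ds .
\]
By Osgood's lemma, $\sup_{t\le T}\mathcal W_1(f^\e_t,f_t)\to0$ as $\e\to0$. We apply the first part to $f^\e$, and let $\e$ tend to zero sufficiently slowly with the number of particles.
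\end{proof}

\appendix

\section{Estimates for independent variables: Proofs of Lemmas \ref{crowd} and \ref{lln}}\label{app}

\begin{proof}[Proof of Lemma \ref{crowd}]
Let $u_Q=e^2\rho_t(Q)/(\omega|Q|)$, so that $u_Q\le e^{-1}$. Since $\binom Nj\le(eN/j)^j$, the $j$-th term of $\theta_Q$ is at most $u_Q^j\le u_Qe^{1-j}$. The sum runs over $j>\omega N|Q|\ge20\La$, and hence $\theta_Q\le Cu_QN^{-20}$. The cubes of each grid partition $\R^3$, so
\[
\sum_{Q\in\mathcal Q}u_Q\le\sum_{j\ge0}(2^j\ell)^{-3}\le2N .
\]
The result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lln}]
The points $Y_i(t_k)$ are independent with law $\rho_{t_k}$. A given cube $Q$ is therefore crowded with probability at most $\theta_Q$. The first claim follows from Lemma \ref{crowd} and $k_*\le N$.

Fix $t$ and $i$. Given $Y_i(t)$, the variables $K_\ell(Y_i-Y_j)$, $j\ne i$, are independent. They are bounded by $\ell^{-2}$, have second moment at most $C/\ell$, and have mean $K_\ell*\rho_t(Y_i)$. This mean is bounded, and by \eqref{trunc} it is within $C\ell$ of $E(t,Y_i)$.

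Let $R_i(t)$ be the absolute value appearing in the statement. Bernstein's inequality shows that, for a suitable constant $C_2$ and with probability at least $1-N^{-10}$,
\[
R_i(t)\le C\Big(\sqrt{\frac{\La}{N\ell}}+\frac{\La}{N\ell^2}+\ell+\frac1N\Big)\le C_2\ell .
\]
In all cases $R_i(t)\le\ell^{-2}+C\le N$. Hence
\[
\E\int_0^T\sum_{i=1}^N\big(R_i(t)-C_2\ell\big)_+\,dt\le TN^{-8},
\]
and Markov's inequality gives the second claim.
\end{proof}

\end{document}
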